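\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Iterated rounding with optimal scalar and matrix concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal showed that an iterated rounding algorithm with slack $\delta$ can be randomized so that it keeps its guarantees, preserves marginals, and satisfies Bernstein's inequality with a loss of $20/\delta$ in the exponent. We reduce the loss to exactly $1/\delta$, which is optimal whenever $1/\delta$ is an integer. This follows from a sharp bound on the Laplace transform, which also holds for sums of matrices and lets each variable have its own slack. For rounding inside a fixed $0$-$1$ polytope, our slack condition is necessary as well as sufficient, for all real values of the slacks. For non-negative linear functions and positive semidefinite sums, matroid constraints turn out to use up no slack. We give applications to column-sparse LPs, makespan minimization and degree-bounded spanning trees.
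\end{abstract}

\section{Introduction}
Once a linear relaxation of a $0$-$1$ program has been solved, its solution $x\in[0,1]^n$ must still be made integral. Two standard ways to do this offer very different guarantees.

{\bf Randomized Rounding.} Setting $X_i=1$ independently with probability $x_i$ \cite{RT} makes every linear function of $X$ concentrated. It does the same for every linear combination of matrices \cite{Tropp}. It usually cannot enforce a constraint with certainty.

{\bf Iterated Rounding.} In iteration $k$ one picks linear constraints on the $n_k$ variables that are still fractional, or \emph{alive}, and moves in their null space $V_k$ until another variable becomes integral \cite{LRS}. The resulting guarantees hold on every run, but concern only the chosen constraints.

Bansal \cite{Ban} showed that one can have both kinds of guarantee if the algorithm has \emph{slack} $\delta$, meaning that $\dim V_k\ge\delta n_k$ in all iterations. He measured concentration as follows.

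\begin{definition}
A random $X\in\{0,1\}^n$ with mean $x$ is \emph{$\beta$-concentrated} if for all non-zero $a\in\R^n$ and $t>0$, with $\sigma^2=\sum_i a_i^2x_i(1-x_i)$ and $R=\max_i|a_i|$,
\begin{equation}\label{eq:bern}
\Pr[a\cdot(X-x)\ge t]\le\exp\left(-\frac{t^2/\beta}{2(\sigma^2+Rt/3)}\right).
\end{equation}
\end{definition}

Independent rounding has $\beta=1$, by Bernstein's inequality. The main theorem of \cite{Ban} obtains $\beta=20/\delta$ from slack $\delta$, and an example there shows that $\beta=\Omega(1/\delta)$ is needed. We know of no later improvement.

\subsection{Our Results}
Call a vector \emph{valid} if some run of the given iterated rounding algorithm ends at it. A valid vector enjoys all the guarantees of that algorithm. Section~\ref{s:model} has the formal definitions and the model of computation.

\begin{theorem}\label{thm:beta}
Given an iterated rounding algorithm with slack $\delta\in(0,1]$ and a starting point $x$, one can sample in expected polynomial time a valid $X$ that has mean $x$ and is $(1/\delta)$-concentrated.
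\end{theorem}

No $\beta<\lfloor1/\delta\rfloor$ is possible (Appendix~\ref{a:tight}). So Theorem~\ref{thm:beta} is exactly optimal when $1/\delta$ is an integer, and within an additive $1$ of optimal otherwise.

{\bf Main result.} Theorem~\ref{thm:beta} comes from an inequality that covers the whole Laplace transform, matrices of any size, and unequal slacks. Let $\kappa$ be the minimum of $\min(x_i,1-x_i)$ over the fractional coordinates of $x$.

\begin{theorem}\label{thm:main}
Let $\delta_1,\dots,\delta_n\in[0,1]$. Suppose that an iterated rounding algorithm satisfies
\begin{equation}\label{eq:slack}
\dim V_k\ \ge\sum_{i\text{ alive}}\delta_i
\end{equation}
in every iteration. Then for every starting point $x$ the following hold.
\begin{itemize}
\item There is a random valid $X$ with mean $x$ such that, for all $m$ and all symmetric $m\times m$ matrices $H,A_1,\dots,A_n$,
\begin{equation}\label{eq:main}
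\E\tr\exp\Big(H+\sum_i\delta_iX_iA_i\Big)\le\tr\exp\Big(H+\sum_i\delta_i\log\E\, e^{X_iA_i}\Big).
\end{equation}
\item For any $\eps\in(0,1]$, one can sample a valid $X$ with mean $x$ that satisfies \eqref{eq:main} with $X$ replaced on the left by $X^\eps=x+(X-x)/(1+\eps)$. This takes at most $n$ semidefinite programs and an expected $O(n^4+n^3\log(1/(\eps\kappa)))$ steps of a random walk.
\end{itemize}
\end{theorem}

The right side of \eqref{eq:main} depends only on $x$. When every $\delta_i$ is $1$, it is the bound from which Tropp \cite{Tropp} derives the matrix Chernoff, Bennett and Bernstein inequalities for independent sums. When every $\delta_i$ is $\delta$, the same derivations apply with the exponent multiplied by $\delta$ (see Corollary~\ref{cor:bennett}). For $m=1$, \eqref{eq:main} says that
\begin{equation}\label{eq:finner}
\E\prod_i f_i(X_i)^{\delta_i}\le\prod_i\big(\E f_i(X_i)\big)^{\delta_i}\qquad\text{for all } f_i:\{0,1\}\to\R_{\ge0}.
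\end{equation}
For example, slack $\delta$ and $x=(\frac12,\dots,\frac12)$ force the existence of at least $2^{\delta n}$ valid vectors.

{\bf The condition is exact.} For a fixed polytope, \eqref{eq:slack} cannot be weakened for any choice of real weights.

\begin{theorem}\label{thm:iff}
Let $P$ be a polytope with $0$-$1$ vertices and let $\delta_1,\dots,\delta_n\in[0,1]$. The following are equivalent.
\begin{enumerate}
\item Each face $F$ of $P$ has $\dim F\ge\sum_i\delta_i$, where $i$ ranges over the coordinates that vary on $F$.
\item Each $x\in P$ is the mean of a random vertex satisfying \eqref{eq:main}.
\item Each $x\in P$ is the mean of a random vertex satisfying \eqref{eq:finner}.
\end{enumerate}
\end{theorem}

{\bf Constraints that cost no slack.} Assignment and matroid constraints may remove half of all dimensions, which is why the corresponding applications in \cite{Ban} need $\delta<1/2$. If the coefficients of the function being bounded all have one sign, these dimensions need not be counted.

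\begin{theorem}\label{thm:free}
Let $\delta\in(0,1]$. Suppose that in each iteration there are $c_k$ disjoint non-empty sets of alive variables such that every vector of $V_k$ sums to zero on each of them, and that
\[\dim V_k\ge\delta(n_k-c_k).\]
Then both parts of Theorem~\ref{thm:main} hold with $\delta_i=\delta$, provided that the $A_i$ are all positive semidefinite or all negative semidefinite. For the same $X$, they hold with $\delta_i=\delta/2$ for arbitrary $A_i$.
\end{theorem}

\subsection{Comparison with Earlier Work}
The framework is that of Bansal \cite{Ban}. We also keep his idea of walking in $V_k$ with a covariance $U$ that is dominated by a multiple of $\diag(U)$. The existence of such covariances is due to Bansal and Garg \cite{BG}, and Lemma~\ref{lem:U}(a) is a weighted endpoint form of their theorem. The analysis in \cite{Ban} uses a Freedman-type inequality, which loses a constant factor, and it treats scalar functions only.

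For matroid base polytopes, swap and pipage rounding satisfy Chernoff bounds with no loss \cite{CVZ}. Harvey and Olver \cite{HO} extended this to matrices by showing that Tropp's estimator is concave along swaps. Their bound is the case of Theorem~\ref{thm:free} in which $\delta=1$ and only matroid constraints are present. We borrow their use of the estimator as a potential. The second half of Lemma~\ref{lem:hess} is a many-variable version of their concavity statement.

Inequality \eqref{eq:finner} has the form of Finner's generalization of H\"older's inequality \cite{Fin}. With $\delta_i=1/t$ it gives the tail bounds known for read-$t$ families \cite{GLSS}, although $X$ is not built as such a family. Condition \eqref{eq:slack} is analogous to the dimension conditions for Brascamp--Lieb inequalities \cite{BCCT}. Recent distributional results for vector balancing, such as \cite{Erc}, are stronger for that problem, but do not address a general iterated rounding algorithm.

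\subsection{Applications}
The counting arguments of \cite{Ban} can be combined with our theorems almost unchanged. Section~\ref{s:appl} derives the values of $\beta$ below. The last column applies to vectors $a$ whose entries all have the same sign.
\begin{center}
\begin{tabular}{llccc}
Problem & Additive error & \cite{Ban} & Here & Here, one sign\\\hline
Columns of $\ell_1$-norm $\le t$ & $t/(1-\delta)$ & $20/\delta$ & $1/\delta$ & $1/\delta$\\
Makespan & $p_{\max}/(1-\delta)$ & $40/\delta$ & $2/\delta$ & $1/\delta$\\
Degree-bounded trees & $2$ & $\approx120$ & $6$ & $3$
\end{tabular}
\end{center}
In each case matrix concentration holds as well. For instance, we obtain spanning trees with prescribed marginals that exceed their degree bounds by at most $2$ and match the spectral thinness bound of \cite{HO}.

\subsection{Overview of Techniques}
Consider $m=1$ and equal slacks. Let $\Phi(z)=\prod_i(1-z_i+z_ie^{a_i})^\delta$, the $\delta$-th power of the moment generating function of independent rounding from $z$. Its Hessian is $\delta\Phi\cdot(\delta gg^T-\diag(gg^T))$, where $g_i=(e^{a_i}-1)/(1-z_i+z_ie^{a_i})$. So $\Phi$ is superharmonic for any covariance with $\delta U\preceq\diag(U)$, and slack $\delta$ is exactly what is needed to find such a $U$ inside $V_k$. For matrices the Hessian has an upper bound of the same shape.

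Ordinary small steps would introduce higher-order errors, and these are not small near the boundary of the cube. We instead draw each step uniformly from a sphere, as in Muller's walk on spheres \cite{Mul}, so that the mean value inequality applies exactly. Such a walk approaches the boundary geometrically fast but does not reach it. We finish each iteration with tiny steps of a second kind, and account for them afterwards by convexity.

\section{Technical Preliminaries}
\subsection{Formal Description of Iterated Rounding}\label{s:model}
Fix a polytope $P\subseteq[0,1]^n$ with $0$-$1$ vertices. For $z\in P$, let $F(z)$ be the smallest face containing $z$, and let $L(z)$ be the linear space parallel to $F(z)$. Variable $i$ is alive at $z$ if $0<z_i<1$. These are exactly the coordinates that vary on $F(z)$.

A run starts at $x^{(0)}=x\in P$. As long as $x^{(k)}$ is not a vertex, the algorithm names a non-zero subspace $V_k\subseteq L(x^{(k)})$, which may depend on the whole history. The next point $x^{(k+1)}$ can be any point of $x^{(k)}+V_k$ on a proper face of $F(x^{(k)})$. Each run reaches a vertex within $n$ iterations, and the vertices reachable in this way are the valid ones.

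Taking $P=[0,1]^n$ gives the setting of \cite{Ban}. Allowing other polytopes lets us treat rank constraints that become tight during a move.

As in \cite{Ban}, we compute with real numbers and regard semidefinite programs as exactly solvable. We also assume that we can sample from the unit sphere and find where a line leaves $P$. The latter is trivial for the cube and takes polynomial time for matroid base polytopes \cite{Nag}.

\subsection{Semidefinite Matrices}
We write $\langle U,M\rangle=\tr(UM)$ for symmetric matrices, and $\diag(M)$ for the diagonal part of $M$. Throughout, $\Delta$ is the diagonal matrix with entries $\delta_i$. We use three standard facts. The map $K\mapsto\tr e^K$ is convex. It is monotone in the semidefinite order. Finally, the derivative of $e^K$ in direction $G$ is $\int_0^1e^{sK}Ge^{(1-s)K}\,ds$.

\subsection{Choosing the Covariance}
\begin{lemma}\label{lem:U}
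Let $V\ne\{0\}$ be a space of vectors supported on $J\subseteq[n]$. In each case below there is $U\succeq0$, with trace $1$ and columns in $V$, such that
\begin{equation}\label{eq:U}
\langle U,\ \Delta M\Delta-\Delta\diag(M)\rangle\le0
\end{equation}
for all $M$ in the stated class.
\begin{enumerate}
\item[(a)] $\dim V\ge\sum_{i\in J}\delta_i$, and $M$ is any positive semidefinite matrix.
\item[(b)] $\Delta=\delta I$ with $\delta>0$, the vectors of $V$ sum to zero on each of $c$ disjoint non-empty sets $T_1,\dots,T_c\subseteq J$, $\dim V\ge\delta(|J|-c)$, and $M$ is positive semidefinite with non-negative entries.
\end{enumerate}
In case (b), $U$ also satisfies \eqref{eq:U} with $\Delta=(\delta/2)I$ for every $M\succeq0$.
\end{lemma}

\begin{proof}
Discard the coordinates outside $J$. The left side of \eqref{eq:U} is bilinear in $U$ and $M$, and we may assume $\tr M\le1$, so both range over compact convex sets. By the minimax theorem it is enough to find, for each fixed $M$, a unit vector $v\in V$ such that $U=vv^T$ satisfies \eqref{eq:U}.

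Fix $\zeta>0$ and put
\[D=\Delta\diag(M)+\zeta I,\qquad N=D^{-1/2}\Delta M\Delta D^{-1/2}.\]
Then $N\succeq0$ and $N_{ii}\le\delta_i$. Let $\Pi$ be the orthogonal projection onto $D^{1/2}V$. We claim that $\tr(N\Pi)\le\dim V$. In case (a) this follows from $\tr(N\Pi)\le\tr N\le\sum_{i\in J}\delta_i$.

In case (b), let $w_l$ be the unit vector in direction $D^{-1/2}\mathbf 1_{T_l}$. These vectors are non-negative, have disjoint supports, and are orthogonal to $D^{1/2}V$. Thus $\Pi\preceq I-\sum_lw_lw_l^T$. The entries of $N$ are non-negative, so $w_l^TNw_l\ge\sum_iN_{ii}w_{l,i}^2$. Hence
\[\tr(N\Pi)\le\sum_iN_{ii}\Big(1-\sum_lw_{l,i}^2\Big)\le\delta(|J|-c)\le\dim V.\]

By the claim, some unit vector $v'\in D^{1/2}V$ has $v'^TNv'\le1$. Normalizing $D^{-1/2}v'$ gives a unit vector $v\in V$ with $v^T(\Delta M\Delta-\Delta\diag(M))v\le\zeta$. A limit point of these vectors as $\zeta\to0$ is the vector we need.

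For the last assertion, taking $M=gg^T$ in case (b) shows that $\delta g^TUg\le\sum_ig_i^2U_{ii}$ for $g\ge0$. Split a general $g$ into its positive and negative parts. Then
\[g^TUg\le2g_+^TUg_++2g_-^TUg_-\le\frac2\delta\sum_ig_i^2U_{ii}.\]
So $(\delta/2)U\preceq\diag(U)$, which is \eqref{eq:U} for $\Delta=(\delta/2)I$.
\end{proof}

Finding $U$ is a semidefinite program. In case (a) we require $\Delta\diag(U)-\Delta U\Delta$ to be positive semidefinite. In case (b) we require it to be a positive semidefinite matrix plus a symmetric matrix with non-negative entries.

\section{Rounding Algorithm}
Assume that $x$ is not integral. Set $\alpha=\eps/2$ and $\tau=\alpha\kappa/n$. The algorithm keeps a current point $z$, initially $x$, and a counter $s$, initially $1$, which is never reset. It performs the following iterations until $z$ is a vertex, and returns $X=z$.

{\bf Iteration $k$.} Set $x^{(k)}=z$ and obtain $V_k$. Compute $U$ from Lemma~\ref{lem:U}, using (a) for Theorem~\ref{thm:main} and (b) for Theorem~\ref{thm:free}. Let $B=U^{1/2}$, whose columns $b_1,\dots,b_n$ lie in $V_k$. Repeat the following while $z$ is in the relative interior of $F(x^{(k)})$.
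\begin{enumerate}
\item Find the largest $\rho=\rho(z)$ such that $z\pm\rho b_j\in P$ for all $j$. Let $j^*$ be an index that prevents $\rho$ from being larger.
\item {\em Spherical step.} If $\rho>\tau2^{-s}$, add $\frac{\rho}{2\sqrt n}B\theta$ to $z$, where $\theta$ is a uniformly random unit vector in $\R^n$.
\item {\em Closing step.} Otherwise, add $\pm\rho b_{j^*}$ to $z$ with a uniformly random sign, and increase $s$ by one.
\end{enumerate}

\section{Algorithm Analysis}
\subsection{Validity and running time}
Describe $P$ by finitely many inequalities $a\cdot z\le\gamma_a$. Then
\begin{equation}\label{eq:rho}
\rho(z)=\min_{a:\ Ba\ne0}\frac{\gamma_a-a\cdot z}{\|Ba\|_\infty}.
\end{equation}
An inequality that is tight on the current face has $Ba=0$, so $\rho(z)>0$ in the relative interior. Since $\|B\|_F^2=\tr U=1$, all entries of $B$ have absolute value at most $1$, and some entry has absolute value at least $1/n$. In particular $\rho\le n$.

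For $\|\theta\|_2\le1$, the vector $y=\frac{\rho}{2\sqrt n}B\theta$ satisfies $|a\cdot y|\le\frac\rho2\|Ba\|_\infty$. So $z+y$ is still in the relative interior of the face. A closing step stays in $P$, and reaches a proper face for at least one of the two signs. All steps in iteration $k$ lie in $V_k$. Therefore the points $x^{(k)}$ form a run, and the output is valid.

\begin{claim}
The expected number of steps is $O(n^4+n^3\log(1/(\eps\kappa)))$.
\end{claim}
\begin{proof}
Consider a spherical step, and let $a$ attain the minimum in \eqref{eq:rho}. The new value $\rho'$ is at most $\rho(1-\xi)$, where $\xi=\theta\cdot Ba/(2\sqrt n\|Ba\|_\infty)$. We have $|\xi|\le1/2$, $\E\xi=0$ and $\E\xi^2\ge1/(4n^2)$. As $\sqrt{1-\xi}\le1-\xi/2-\xi^2/16$ on $[-\frac12,\frac12]$,
\[\E\sqrt{\rho'}\le\Big(1-\frac1{64n^2}\Big)\sqrt\rho.\]
The matrix $B$ can change only after a closing step. By Markov's inequality, the probability that more than $T$ spherical steps are taken while the counter equals $s$ is at most $(n2^s/\tau)^{1/2}e^{-T/(64n^2)}$, conditional on the history when the counter reaches $s$. Their expected number is thus $O(n^2(s+\log(n/\tau)))$.

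Each closing step ends an iteration with probability at least $1/2$, and there are at most $n$ iterations. So the number of closing steps has mean $O(n)$ and second moment $O(n^2)$. Summing over $s$ gives the claim.
\end{proof}

Let $S$ be the sum of the spherical steps made so far and $Z$ the sum of the closing steps, so that $z=x+S+Z$. At all times
\begin{equation}\label{eq:Z}
\|Z\|_\infty\le\sum_{s\ge1}\tau2^{-s}=\tau.
\end{equation}
Both $z$ and $Z$ are bounded martingales. Hence $\E X=x$, and the final $Z$ has mean zero.

\subsection{The potential function}
Fix $H,A_1,\dots,A_n$ and define
\[\Lambda_i(r)=\log\big((1-r)I+re^{A_i}\big),\qquad\Phi(z)=\tr\exp\Big(H+\sum_i\delta_i\Lambda_i(z_i)\Big).\]
The function $\Phi$ is smooth near $[0,1]^n$, and $\Phi(x)$ is the right side of \eqref{eq:main}.

\begin{lemma}\label{lem:hess}
For each $z\in[0,1]^n$ there is $M\succeq0$ with
\[\nabla^2\Phi(z)\preceq\Delta M\Delta-\Delta\diag(M).\]
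If the $A_i$ are all positive semidefinite or all negative semidefinite, then $M$ can be chosen with non-negative entries.
\end{lemma}

\begin{proof}
Let $K=H+\sum_i\delta_i\Lambda_i(z_i)$ and
\[G_i=\Lambda_i'(z_i)=(e^{A_i}-I)\big((1-z_i)I+z_ie^{A_i}\big)^{-1}.\]
These factors are functions of $A_i$ and commute, so $G_i$ is symmetric and $\Lambda_i''(z_i)=-G_i^2$. Differentiating $\partial_i\Phi=\delta_i\tr(e^KG_i)$ gives
\begin{equation}\label{eq:second}
\partial_i\partial_j\Phi=\delta_i\delta_j\int_0^1\tr\big(e^{rK}G_je^{(1-r)K}G_i\big)\,dr-\mathbf 1_{i=j}\,\delta_i\tr(e^KG_i^2).
\end{equation}

Work in an orthonormal eigenbasis of $K$, with eigenvalues $\lambda_p$. For an array $\omega$ of non-negative numbers, define the Gram matrix
\[M[\omega]_{ij}=\sum_{p,q}\omega_{pq}(G_i)_{pq}(G_j)_{pq}.\]
It is positive semidefinite and linear in $\omega$. With $u=(\lambda_p-\lambda_q)/2$, the geometric, logarithmic and arithmetic means of $e^{\lambda_p}$ and $e^{\lambda_q}$ are
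\[g_{pq}=e^{(\lambda_p+\lambda_q)/2},\qquad\ell_{pq}=g_{pq}\frac{\sinh u}{u},\qquad\mu_{pq}=g_{pq}\cosh u,\]
where $\sinh u/u=1$ at $u=0$. In this notation, \eqref{eq:second} reads
\[\nabla^2\Phi=\Delta M[\ell]\Delta-\Delta\diag(M[\mu]).\]
Comparing Taylor coefficients shows that $1\le\sinh u/u\le(1+\cosh u)/2$. That is, $g\le\ell$ and $2\ell-g\le\mu$ entrywise.

Set $y_i=(M[\ell-g]_{ii})^{1/2}$ and $M=M[\ell]+yy^T$. Then $M\succeq M[\ell]\succeq0$ and $M_{ii}=M[2\ell-g]_{ii}\le M[\mu]_{ii}$. This proves the bound on the Hessian.

By Cauchy--Schwarz, $M[\ell-g]_{ij}\ge-y_iy_j$. Therefore
\[M_{ij}\ge M[g]_{ij}=\tr\big(e^{K/2}G_ie^{K/2}G_j\big).\]
If the $A_i$ are semidefinite of one sign, then so are the $G_i$, and this trace is non-negative.
\end{proof}

Since $\delta_i^2\le\delta_i$, the lemma shows that $\Phi$ is concave in each single coordinate. Together with Lemma~\ref{lem:U}, it also shows that each covariance $U$ used by the algorithm satisfies
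\begin{equation}\label{eq:super}
\langle U,\nabla^2\Phi(z)\rangle\le0\qquad\text{for all }z\in[0,1]^n.
\end{equation}
This holds for the weights and matrices of Theorem~\ref{thm:main}, and for both alternatives in Theorem~\ref{thm:free}. So one argument proves both theorems.

\subsection{The Laplace transform bound}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:free}]
Let $\Psi(z)=\tr\exp(H+\sum_i\delta_iz_iA_i)$, a convex function of $z$. Concavity of the logarithm, applied to each eigenvalue of $A_i$, gives $rA_i\preceq\Lambda_i(r)$ for $r\in[0,1]$. Hence $\Psi\le\Phi$ on the cube. We will show that $\E\Psi(X^\eps)\le\Phi(x)$.

{\bf Spherical steps.} Follow the point $w=x+S/(1+\alpha)$, which moves only in spherical steps. In such a step it moves to $w+rB\theta$, where $r=\rho/(2\sqrt n(1+\alpha))$.

We first check that $w+rB\theta\in[0,1]^n$ for all $\theta$ in the unit \emph{ball}. For every such $\theta$, the corresponding new point $z'=x+S'+Z$ is in the cube. If $x_i$ is fractional, then \eqref{eq:Z} and $\tau\le\alpha\kappa$ give
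\[-(1+\alpha)x_i\le-x_i-\tau\le S_i'\le1-x_i+\tau\le(1+\alpha)(1-x_i),\]
as required. The other coordinates never move.

The function $\theta\mapsto\Phi(w+rB\theta)$ has Laplacian $r^2\langle U,\nabla^2\Phi\rangle$, which is non-positive on the unit ball by \eqref{eq:super}. Its average over the unit sphere is therefore at most its value at $0$. So $\Phi(w)$ is a bounded supermartingale, and at termination
\begin{equation}\label{eq:w}
\E\Psi(w)\le\E\Phi(w)\le\Phi(x).
\end{equation}

{\bf Closing steps.} For the final $Z$, let $p^{(i)}=x+(nZ_i/\alpha)e_i$, where $e_i$ is the $i$-th standard basis vector. Since $n|Z_i|/\alpha\le\kappa$, and $Z_i=0$ when $x_i$ is integral, $p^{(i)}$ lies in the cube. It has mean $x$ and differs from $x$ in one coordinate only. Jensen's inequality gives $\E\Phi(p^{(i)})\le\Phi(x)$. The average of the points $p^{(i)}$ is $x+Z/\alpha$, so
\begin{equation}\label{eq:p}
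\E\Psi(x+Z/\alpha)\le\frac1n\sum_i\E\Psi(p^{(i)})\le\Phi(x).
\end{equation}

{\bf Combining the two.} As $\eps=2\alpha$,
\[X^\eps=\frac{1+\alpha}{1+2\alpha}\,w+\frac{\alpha}{1+2\alpha}\,(x+Z/\alpha).\]
Convexity of $\Psi$, \eqref{eq:w} and \eqref{eq:p} now give $\E\Psi(X^\eps)\le\Phi(x)$. This proves the algorithmic statements.

The algorithm does not depend on $H$ or the $A_i$, and its output distributions all live on the finite set of valid vectors. Along some sequence $\eps\to0$ they converge. The limit has mean $x$ and satisfies \eqref{eq:main} for all the matrices in question simultaneously.
\end{proof}

\subsection{Tail bounds}
Let $h(u)=(1+u)\log(1+u)-u$.

\begin{corollary}\label{cor:bennett}
Let $X$ be given by Theorem~\ref{thm:main} with all $\delta_i=\delta>0$, where $\eps=0$ stands for the first part. If $\|A_i\|\le R$ and $\|\sum_ix_i(1-x_i)A_i^2\|\le v$ with $R,v>0$, then for $t>0$,
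\[\Pr\Big[\lambda_{\max}\Big(\sum_i(X_i-x_i)A_i\Big)\ge(1+\eps)t\Big]\le m\exp\Big(-\frac{\delta v}{R^2}\,h\Big(\frac{Rt}v\Big)\Big).\]
The same holds for the $X$ of Theorem~\ref{thm:free} if the $A_i$ are semidefinite of one sign.
\end{corollary}

\begin{proof}
For $\theta>0$, apply the theorem to the matrices $\theta A_i$ and $H=-\delta\theta\sum_ix_iA_i$. This gives
\begin{equation}\label{eq:centered}
\E\tr\exp\Big(\frac{\delta\theta}{1+\eps}\sum_i(X_i-x_i)A_i\Big)\le\tr\exp\Big(\delta\sum_i\log\E\,e^{\theta(X_i-x_i)A_i}\Big).
\end{equation}
Put $\psi=(e^{\theta R}-1-\theta R)/R^2$. For $|y|\le R$ we have $e^{\theta y}\le1+\theta y+\psi y^2$. Applying this to each eigenvalue of $A_i$ yields $\log\E\,e^{\theta(X_i-x_i)A_i}\preceq\psi x_i(1-x_i)A_i^2$. By Markov's inequality, the probability is at most $m\exp(\delta(\psi v-\theta t))$. Now take $\theta=R^{-1}\log(1+Rt/v)$.
\end{proof}

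Bernstein's inequality is slightly weaker than this bound, and the difference is enough to absorb $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Run the algorithm with $\delta_i=\delta$ and $\eps=1/(150n)$, so that $(1+\eps)^2\le1+1/(72n)$. Fix $a$ and $t$, and define $\sigma$ and $R$ as in \eqref{eq:bern}. We may assume $\sigma>0$. Let $p=\delta t^2/\sigma^2$.

Suppose first that $p\le1$. Take $m=1$ and $A_i=a_i$ in \eqref{eq:centered}, and compare the terms of order $\theta^2$ as $\theta\to0$. This shows that $a\cdot X$ has variance at most $(1+\eps)^2\sigma^2/\delta\le3\sigma^2/(2\delta)$. By Cantelli's inequality,
\[\Pr[a\cdot(X-x)\ge t]\le\frac1{1+2p/3}\le e^{-p/2},\]
which implies \eqref{eq:bern} with $\beta=1/\delta$.

Suppose now that $p>1$. Then $t>\sigma$, and so $u:=Rt/\sigma^2>R/\sigma\ge1/\sqrt n$. By Corollary~\ref{cor:bennett} it suffices to prove that
\begin{equation}\label{eq:gap}
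h\Big(\frac u{1+\eps}\Big)\ge\frac{u^2}{2(1+u/3)}.
\end{equation}
Let $\xi$ have density $2(1-r)$ on $[0,1]$, with mean $1/3$ and variance $1/18$. Taylor's formula gives $h(u)=\frac{u^2}2\E\frac1{1+u\xi}$. In particular $h(u)/u^2$ is decreasing, so $h(u/(1+\eps))\ge h(u)/(1+\eps)^2$. Moreover,
\[\E\frac{1+u/3}{1+u\xi}=1+\E\frac{u^2(\xi-1/3)^2}{(1+u/3)(1+u\xi)}\ge1+\frac{u^2}{18(1+u)^2}\ge1+\frac1{72n}\ge(1+\eps)^2.\]
Together these inequalities give \eqref{eq:gap}.
\end{proof}

This proof only uses positive multiples of $a$. So in Theorem~\ref{thm:free} the same choice of $\eps$ gives \eqref{eq:bern} with $\beta=1/\delta$ for vectors $a$ of one sign, and with $\beta=2/\delta$ for all $a$.

\section{Applications}\label{s:appl}
The rules below for dropping constraints are those of \cite{BF,KLS}, with thresholds raised as in \cite{Ban}.

\subsection{Rounding Column-Sparse LPs}
\begin{theorem}
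Let $Q$ be a real matrix whose $i$-th column has $\ell_1$-norm $t_i$, and let $q>0$ satisfy $q\ge\max_it_i$. For any $x\in[0,1]^n$, the conclusions of Theorem~\ref{thm:main} hold with $\delta_i=1-t_i/q$ for a random $X$ that always satisfies $\|Q(X-x)\|_\infty\le q$.
\end{theorem}

\begin{proof}
Protect a row if its $\ell_1$-norm on the alive variables exceeds $q$. Let $V_k$ be the null space of the protected rows among vectors supported on the alive variables. The number of protected rows is either zero or strictly less than $\sum_{i\text{ alive}}t_i/q\le n_k$. So $V_k\ne\{0\}$ and \eqref{eq:slack} holds. A row keeps its value until the first iteration in which it is unprotected, and changes by at most $q$ afterwards.
\end{proof}

If all $t_i\le t$, taking $q=t/(1-\delta)$ gives the first row of the table. With unequal norms, a light column loses little in concentration even when other columns are heavy.

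\subsection{Matroid bases with packing constraints}
\begin{theorem}\label{thm:matroid}
Let $x$ lie in the base polytope $P$ of a matroid, let $Q$ be a non-negative matrix with column sums at most $q>0$, and let $\delta\in(0,1)$. The conclusions of Theorem~\ref{thm:free} hold for a random base $X$ that always satisfies $(QX)_j<(Qx)_j+q/(1-\delta)$ for all rows $j$.
\end{theorem}

\begin{proof}
Let $z=x^{(k)}$. By uncrossing, the rank constraints tight at $z$ are spanned by those of a chain of tight sets, and such a chain can be found in polynomial time \cite{LRS,Sch}. Intersect the successive differences of the chain with the alive set, and discard empty sets. This partitions the alive variables into sets $T_1,\dots,T_{c_k}$, and $L(z)$ consists of the vectors supported on their union that sum to zero on each of them. Thus $\dim L(z)=n_k-c_k$. The sum of $z$ over each $T_l$ is a positive integer, so
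\[0<\sum_{i\text{ alive}}(1-z_i)\le n_k-c_k.\]

Define the excess of row $j$ as $\sum_{i\text{ alive}}Q_{ji}(1-z_i)$, and protect the row if its excess is at least $q/(1-\delta)$. The excesses add up to at most $q(n_k-c_k)$, so at most $(1-\delta)(n_k-c_k)$ rows are protected. Their null space $V_k$ inside $L(z)$ has dimension at least $\delta(n_k-c_k)>0$, and Theorem~\ref{thm:free} applies. A row keeps its value until it is first unprotected, and can then grow by at most its excess at that moment.
\end{proof}

{\bf Makespan on unrelated machines.} Assignments of jobs to machines are the bases of a partition matroid. Each variable appears in one load constraint, with coefficient at most $p_{\max}$. So every load increases by less than $p_{\max}/(1-\delta)$. As $\delta\to0$ this approaches the guarantee of \cite{LST}. As $\delta\to1$, the tail bounds for non-negative functions approach those of independent rounding.

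{\bf Degree-bounded spanning trees.} Let $x$ be a fractional spanning tree on $N$ vertices that respects integer degree bounds. Here $q=2$. For an integer $d\ge2$, the choice $\delta=(d-1)/(d+1)$ gives $q/(1-\delta)=d+1$, so no bound is exceeded by more than $d$. For $d=2$, one more than the violation in \cite{SL}, we get $\delta=1/3$.

The same tree is spectrally thin. Let $L_e$ be the Laplacian of edge $e$ and $L_x=\sum_ex_eL_e$. Suppose that each edge in the support of $x$ has effective resistance at most $R$ with respect to $L_x$. Necessarily $R\ge1$, because the $x$-weighted resistances sum to $N-1$. For these edges put $A_e=L_x^{+/2}L_eL_x^{+/2}$, using the square root of the pseudoinverse. Then $0\preceq A_e\preceq RI$ and $\sum_ex_eA_e\preceq I$. Corollary~\ref{cor:bennett} with $v=R$ and $\delta=1/3$ gives the following.

\begin{corollary}
One can sample a spanning tree with marginals $x$ that exceeds each degree bound by at most $2$, and whose Laplacian is at most $O(R\log N/\log\log N)\,L_x$ with probability at least $1-1/N$.
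\end{corollary}

\section{Concluding Remarks}
We leave two questions open. First, when $1/\delta$ is not an integer, we only show that the best $\beta$ in Theorem~\ref{thm:beta} lies in $[\lfloor1/\delta\rfloor,1/\delta]$. Theorem~\ref{thm:iff} does not settle this, since it concerns a fixed polytope rather than an algorithm that drops constraints.

Second, one could hope to compare $X$ with the independent rounding $Y$ for every convex function. Does slack $\delta$ allow $\E f(X-x)\le\E f(C(Y-x)/\delta)$ for all convex $f$, with an absolute constant $C$? We were not able to prove or refute this. By \eqref{eq:finner} and Hoeffding's lemma, $X-x$ is subgaussian, so van Handel's theorem \cite{vH} compares it with a Gaussian of variance $O(1/\delta)$. That comparison does not improve when the $x_i$ are small.

\appendix
\section{Appendix}
\subsection{Tight example for Theorem~\ref{thm:beta}}\label{a:tight}
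We use the block example of \cite{Ban} and determine its constant. Let $t=\lfloor1/\delta\rfloor$. Take $N$ blocks of $t$ variables each, start at $x=(\frac12,\dots,\frac12)$, and let $V_k$ consist of the vectors on the alive variables that are constant on each block. Then $\dim V_k=n_k/t\ge\delta n_k$, and each valid vector is constant on blocks.

Let $X$ be any random valid vector with mean $x$. Choose $a\in\{-1,1\}^n$ by giving each block an independent random sign. For every fixed value of $X$, the quantity $a\cdot(X-x)$ is distributed as $(t/2)W_N$, where $W_N$ is a sum of $N$ independent signs. So for each $u>0$ some fixed $a$ has
\[\Pr\big[a\cdot(X-x)\ge tu\sqrt N/2\big]\ge\Pr\big[W_N\ge u\sqrt N\big].\]
Here $\sigma^2=tN/4$ and $R=1$. If $\beta$-concentration were achievable for all $N$, then letting $N\to\infty$ would give $\Pr[G\ge u]\le\exp(-tu^2/(2\beta))$ for a standard Gaussian $G$. Letting $u\to\infty$ shows that $\beta\ge t$.

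\subsection{Proof of Theorem~\ref{thm:iff}}
For $1\Rightarrow2$, apply Theorem~\ref{thm:main} with $V_k=L(x^{(k)})$. For $2\Rightarrow3$, take $m=1$, $H=\sum_i\delta_i\log f_i(0)$ and $A_i=\log(f_i(1)/f_i(0))$, and pass to a limit if some $f_i$ has a zero.

For $3\Rightarrow1$, let $x$ lie in the relative interior of a face $F$, and let $X$ be the random vertex provided. Then $X\in F$ almost surely, so its covariance matrix $C$ has rank at most $\dim F$. Apply \eqref{eq:finner} with $f_i(y)=e^{\theta a_i(y-x_i)}$ and compare the terms of order $\theta^2$. This gives $a^T\Delta C\Delta a\le\sum_i\delta_ia_i^2C_{ii}$ for all $a$.

Let $J$ be the set of coordinates $i$ that vary on $F$ and have $\delta_i>0$. For these, $C_{ii}=x_i(1-x_i)>0$. The inequality above says that the positive semidefinite matrix
\[N_{ij}=\frac{\sqrt{\delta_i\delta_j}\,C_{ij}}{\sqrt{C_{ii}C_{jj}}},\qquad i,j\in J,\]
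has all its eigenvalues at most $1$. Therefore $\sum_{i\in J}\delta_i=\tr N\le\operatorname{rank}N\le\dim F$. \qed

\end{document}
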